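\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[unicode,pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ci}{\mathcal{C}^{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{On residuals of graphs and nonsingular real loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
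We give a short proof of Benoist's theorems on the subvarieties of dimension $d$ of a smooth projective real variety of dimension $>2d$. Those with nonsingular real loci generate the Chow group, and approximate every submanifold whose cobordism class is algebraic. Those without real points generate the kernel of the Borel--Haefliger map. In place of linkage theory, we use a well-chosen section of a twist of the tangent bundle.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about the $d$-dimensional subvarieties of a smooth projective real algebraic variety $X$ of dimension $n>2d$. In this range, Benoist \cite{Benoist} has established three existence theorems for subvarieties with nonsingular real loci (Theorems \ref{A}, \ref{B} and \ref{C} below). We deduce all three from one elementary construction, Proposition~\ref{key}. We do not revisit the counterexamples that he gives when $n\leq 2d$.

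\subsection{Generators of Chow groups}

Borel and Haefliger \cite[\S 5.17]{BH} raised the problem of expressing algebraic cycles in terms of smooth subvarieties. Hironaka \cite{Hironaka} solved it for $n>2d$ and $d\leq 3$. Benoist's main result \cite[Theorems 0.1 and 2.3]{Benoist} removes the bound $d\leq 3$, at the cost of asking for smoothness at real points only.

\begin{thm}[Theorem \ref{thA}]
\label{A}
Let $R$ be a real closed field and let $X$ be a smooth projective $R$-variety of dimension $n>2d$. Every class in $\CH_d(X)$ is a $\Z$-linear combination of classes of integral subvarieties that are smooth at their real points.
\end{thm}

We know of two earlier proofs. The original one uses the linkage theory of Cohen--Macaulay schemes \cite{PS,HU}, parameter spaces for chains of at least $2^{d+1}-1$ links, and a separate semicontinuity argument to obtain immersions. The other is to invoke the later and stronger theorem of Koll\'ar and Voisin \cite[Theorem~1.2]{KV}, according to which smooth subvarieties generate $\CH_d(X)$. That theorem rests on a structure theorem for Chow groups, proved by an elaborate sequence of blow-ups (see the survey \cite{Bourbaki}). We neither use it nor recover it.

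Here is our argument. Let $g:W\to X$ be a resolution of a subvariety, with graph $\Gamma\subset X\times W$. The normal bundle of $\Gamma$ extends to the whole product, as the pull-back $F$ of $T_X$. Hence a large twist of $F$ has a section vanishing on $\Gamma$ whose derivative along $\Gamma$ is a sum of squares times the identity. For a general nearby section vanishing on $\Gamma$, the rest $W'$ of the zero locus avoids $\Gamma(R)$. Bertini's theorem thus applies at \emph{every} real point of $W'$. Modulo the class of a general zero locus, which is harmless, we may replace $[W]$ with $-[W']$. The one remaining defect is that nonreal points of $W'$ may have real images in $X$. The locus of such points loses a dimension whenever the construction is performed, so $d+1$ rounds suffice.

Besides resolution of singularities, this uses only Serre's theorems on ample line bundles, a Bertini lemma and top Chern classes.

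\subsection{Subvarieties without real points}

The Borel--Haefliger map \cite{BH}, denoted by $\cl_{\R}:\CH_d(X)\to H_d(X(\R),\Z/2)$, sends a subvariety to the fundamental class of its real locus. The same argument describes its kernel \cite[Theorem 0.4]{Benoist}.

\begin{thm}[Theorem \ref{thB}]
\label{B}
Let $X$ be a smooth projective $\R$-variety of dimension $n>2d$. The integral $d$-dimensional subvarieties of $X$ that have no real points generate the kernel of $\cl_{\R}$.
\end{thm}

As in \cite{Benoist}, the starting point is a theorem of Ischebeck and Sch\"ulting \cite{IS}.

\subsection{Approximating submanifolds}

Let $MO_d(X(\R))$ be the unoriented cobordism group of maps from compact $d$-manifolds to $X(\R)$. Call a class \emph{algebraic} if it is a sum of classes of maps $W(\R)\to X(\R)$ induced by morphisms $W\to X$, with $W$ smooth projective of dimension $d$. The third result is \cite[Theorems 0.6 and~2.7]{Benoist}.

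\begin{thm}[Theorem \ref{thC} and Proposition \ref{small}]
\label{C}
Let $X$ be a smooth projective $\R$-variety of dimension $n>2d$, and let $j:M\hookrightarrow X(\R)$ be a compact $\ci$ submanifold of dimension $d$. The class $[j]\in MO_d(X(\R))$ is algebraic if and only if $j$ is a $\ci$ limit of embeddings whose images are the real loci of closed subvarieties $Y\subset X$ that are smooth along $Y(\R)$. When $d\leq 3$, these $Y$ can be taken smooth.
\end{thm}

Again as in \cite{Benoist}, we start from the relative Nash--Tognoli theorem \cite{BT,AK}. For submanifolds of $\R^n$, Banecki \cite{Banecki} has recently obtained an approximation theorem in all dimensions, by different methods.

\subsection{Origin of the ideas}

Improving a cycle by passing to a residual subvariety in a product is Hironaka's method \cite{Hironaka}, and Lemma \ref{three} is a version for vector bundles of his results in dimension $\leq 3$. We take from \cite[\S\S1.4--1.5 and \S2.1]{Benoist} the use of the graph in $X\times W$, the dimension count of Lemma \ref{Bertini}, the induction on the dimension of a bad locus, and the device of linking back after multiplying by a sum of squares. Realizing a subvariety as a connected component of the zero locus of a section of a vector bundle is also central to \cite[Theorem 1.9]{KV}, where it is achieved after blow-ups.

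The simplification has two sources. Using $T_X$ instead of a sum of line bundles separates the graph from its residual at all real points at once. Forming a new graph at each round makes the singularities of earlier residuals irrelevant.

\subsection{Plan of the article}

The construction is carried out in \S\ref{residual}. Theorems \ref{A} and \ref{B} follow in \S\ref{chow}, and the equivalence in Theorem \ref{C} in \S\ref{approx}. The case $d\leq 3$ and a refinement concerning cycle classes are treated in \S\ref{complements}. No result of \cite{Benoist} is used.

\subsection{Conventions}
\label{conv}

We fix a real closed field $R$ with algebraic closure $C$. A variety is a separated $R$-scheme of finite type, and its real points are its $R$-points. Smooth varieties are equidimensional, and a variety of pure dimension $d$ may be empty. Throughout, $X$ is smooth and projective of dimension $n>2d$.

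An element of a finite-dimensional $R$-vector space $E$ is \emph{general} if it lies in a suitable dense Zariski open subset. Every nonempty Euclidean open subset of $E$ contains general elements. We will also use the following fact.
\begin{itemize}
\item[$(*)$] If $T$ is a projective variety and $B\subset T\times E$ is Zariski closed, then the set $\{e\in E\mid B_e(R)=\varnothing\}$ is open for the Euclidean topology.
\end{itemize}
It holds over $\R$ because $T(\R)$ is compact, hence over $R$ by the Tarski--Seidenberg principle \cite[\S 5.2]{BCR}.

\section{The residual of a graph}
\label{residual}

We name the morphisms to be considered in \S\ref{adm}, prove a Bertini lemma in \S\ref{genpos}, and give the main construction in \S\ref{constr}.

\subsection{Admissible morphisms}
\label{adm}

A morphism $g:W\to X$ is \emph{admissible} if $W$ is a reduced projective variety of pure dimension $d$ which is smooth along $W(R)$. We then set
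$$\Sigma(g):=\{w\in W(C)\setminus W(R)\mid g(w)\in X(R)\}.$$
We let $\delta(g)\leq d$ be the dimension of the Zariski closure of $\Sigma(g)$ in $W_C$, with $\delta(g)=-\infty$ if $\Sigma(g)$ is empty. We say that $g$ \emph{embeds real points} if it is injective on $W(R)$ and unramified at each point of $W(R)$. An admissible morphism is \emph{neat} if it embeds real points and $\Sigma(g)=\varnothing$.

\begin{lem}
\label{neat}
Let $g:W\to X$ be neat, with reduced image $Y$. Then $W\to Y$ is an isomorphism above a Zariski neighbourhood of $Y(R)$. In particular, $Y$ is smooth along $Y(R)$ and $g$ identifies $W(R)$ with $Y(R)$.
\end{lem}

\begin{proof}
Let $y\in Y(R)$. All $C$-points of $g^{-1}(y)$ are real, since $\Sigma(g)=\varnothing$. As $g$ embeds real points, this fibre is one reduced real point. The proper morphism $g$ is thus finite above a neighbourhood of $y$, and it is a closed immersion above a smaller one by Nakayama's lemma.
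\end{proof}

\subsection{General sections}
\label{genpos}

Given an admissible morphism $g:W\to X$, we set
$$V:=X\times W,\qquad \pi:=\mathrm{pr}_1:V\to X,\qquad F:=\pi^*T_X.$$
The variety $V$ has pure dimension $n+d$, and its smooth locus $V^\circ$ is dense and contains $V(R)$. Fix a very ample line bundle $\cO_V(1)$ and a basis $(u_i)$ of its global sections. The section $q:=\sum_i u_i^2$ of $\cO_V(2)$ has no real zero.

Let $Z\subset V$ be a closed subvariety and let $s\in H^0(V,\cI_Z\otimes F(l))$. We view $s$ as a section of $F(l)$, with zero scheme $\{s=0\}$. The \emph{residual} of $Z$ with respect to $s$ is the closure $Z'$ of $S:=\{s=0\}\setminus Z$, with its reduced structure.

\begin{lem}
\label{Bertini}
For $l\gg0$ and general $s\in H^0(V,\cI_Z\otimes F(l))$, the following hold.
\begin{enumerate}[(i)]
\item The scheme $S$ has pure dimension $d$, and $S\cap V^\circ$ is smooth and dense in $S$.
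\item The morphism $\pi|_S$ is injective on $S(C)$ and unramified on $S\cap V^\circ$.
\item If $Z\cap Z'$ has no real points, then $\pi|_{Z'}$ is admissible and embeds real points, and $\Sigma(\pi|_{Z'})\subset (Z\cap Z')(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $l$ such that $\cI_Z\otimes F(l-1)$ is globally generated. As $\cO_V(1)$ is very ample, vanishing on a subscheme of $(V\setminus Z)_C$ of length $e\leq2$ imposes $en$ independent linear conditions on $s$.

The case $e=1$ shows that the universal zero scheme is a vector bundle over $V\setminus Z$. By generic smoothness, $S\cap V^\circ$ is smooth of pure dimension $d$. By a dimension count, $S\setminus V^\circ$ has dimension $<d$. Since $S$ is locally defined by $n$ equations, all its components have dimension $\geq d$. This proves (i).

Pairs of distinct points in a fibre of $\pi$ depend on at most $n+2d$ parameters, and so do tangent directions to fibres of $\pi$ at points of $V^\circ$. As $n+2d<2n$, the case $e=2$ shows that a general $s$ vanishes on none of those lying in $V\setminus Z$. This proves~(ii).

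Under the hypothesis of (iii), the real points of $Z'$ lie in $S\cap V^\circ$. So $\pi|_{Z'}$ is admissible and embeds real points, by (i) and (ii). Finally, if $v\in S(C)$ has a real image in $X$, then its conjugate $\bar v\in S(C)$ has the same image, and $v=\bar v$ by (ii).
\end{proof}

\subsection{Main construction}
\label{constr}

Keep the notation of \S\ref{genpos}, and let $\Gamma\subset V$ be the graph of $g$. We identify $\Gamma$ with $W$, so that $\pi|_\Gamma=g$.

\begin{prop}
\label{key}
For every even $l\gg 0$, there is $s\in H^0(V,\cI_\Gamma\otimes F(l))$ such that the residual $W'$ of $\Gamma$ and the morphism $g':=\pi|_{W'}$ have the following properties.
\begin{enumerate}[(i)]
\item The scheme $\{s=0\}$ has pure dimension $d$ and is smooth at its generic points and at its real points. Its real locus is the disjoint union of $\Gamma(R)$ and $W'(R)$.
\item The morphism $g'$ is admissible and embeds real points.
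\item One has $\delta(g')\leq\delta(g)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The graph is a section of the smooth morphism $V\to W$. Hence, whatever the singularities of $W$, one has $\cI_\Gamma/\cI_\Gamma^2\simeq\Omega^1_{V/W}|_\Gamma=F^\vee|_\Gamma$. Reduction modulo $\cI_\Gamma^2$ therefore gives a linear map
\begin{equation}
\label{derivative}
H^0(V,\cI_\Gamma\otimes F(l))\longrightarrow H^0\big(\Gamma,\mathcal{E}nd(F|_\Gamma)(l)\big),\qquad s\longmapsto ds.
\end{equation}
It is surjective for $l\gg0$, because $H^1(V,\cI_\Gamma^2\otimes F(l))=0$ by Serre vanishing. Define $D(s):=\{\det(ds)=0\}\subset\Gamma$. At a point of $\Gamma\setminus D(s)$, the components of $s$ in a local frame generate $\cI_\Gamma/\cI_\Gamma^2$, hence $\cI_\Gamma$ by Nakayama's lemma. Thus
\begin{equation}
\label{local}
\text{the schemes $\{s=0\}$ and $\Gamma$ coincide near every point of $\Gamma\setminus D(s)$.}
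\end{equation}
In particular, the residual meets $\Gamma$ only inside $D(s)$.

Let $\Omega$ be the set of those $s$ such that $D(s)$ has no real points. It is Euclidean open by $(*)$. It is nonempty, since it contains any preimage of $q^{l/2}\cdot\Id$ under \eqref{derivative}.

Choose a finite set $P\subset\Gamma(C)$ meeting each irreducible component of $\Gamma_C$ and each irreducible component of the Zariski closure of $\Sigma(g)$. For $p\in P$, the condition $p\notin D(s)$ is Zariski open. It is satisfied when $ds=u_i^{l}\cdot\Id$ with $u_i(p)\neq0$, so it holds for general $s$. We may therefore choose $s\in\Omega$ such that $D(s)$ avoids $P$ and such that Lemma \ref{Bertini} applies with $Z=\Gamma$.

Now $D(s)$ contains no real point and no generic point of $\Gamma$. So (i) follows from \eqref{local} and Lemma \ref{Bertini} (i), and (ii) follows from Lemma \ref{Bertini} (iii). The latter also shows that $\Sigma(g')\subset(\Gamma\cap W')(C)$, whence
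$$\Sigma(g')\subset\Sigma(g)\cap D(s)(C).$$
As $D(s)_C$ contains no component of the closure of $\Sigma(g)$, this proves (iii).
\end{proof}

\section{Applications to Chow groups}
\label{chow}

We apply Proposition \ref{key} repeatedly to prove Theorems \ref{A} and \ref{B}.

\subsection{The induction}

If the zero scheme of a section $s$ of $F(l)$ has pure dimension $d$ and is generically smooth, then $V$ is smooth and $s$ is a regular section at its generic points. By \cite[Proposition 14.1]{Fulton}, one then has
\begin{equation}
\label{chern}
[\{s=0\}]=c_n(F(l))\cap[V]\ \text{ in }\CH_d(V).
\end{equation}

\begin{prop}
\label{induction}
Let $g:W\to X$ be admissible. Then $g_*[W]\in\CH_d(X)$ is a $\Z$-linear combination of classes of integral subvarieties that are smooth at their real points. If $W(R)=\varnothing$, they can be chosen without real points.
\end{prop}

\begin{proof}
Take $l\gg0$ even, and let $g':W'\to X$ be given by Proposition \ref{key}. Let $W''$ be the reduced zero locus of a general section of $F(l)$. By Lemma \ref{Bertini} with $Z=\varnothing$, the morphism $g'':=\pi|_{W''}$ is neat. Applying \eqref{chern} to both sections gives $[\Gamma]+[W']=[W'']$ in $\CH_d(V)$, and hence
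$$g_*[W]=g''_*[W'']-g'_*[W'].$$
Start again with $g'$ in place of $g$, working now in $X\times W'$, and so on. After $d+1$ rounds, the last residual embeds real points and satisfies $\delta<0$, so it is neat. We have written $g_*[W]$ as a signed sum of $d+2$ classes $(g_i)_*[W_i]$, where each $g_i:W_i\to X$ is neat and each $W_i$ admits a morphism to $W$.

By Lemma \ref{neat}, the irreducible components of $g_i(W_i)$ are smooth at their real points. If $W(R)=\varnothing$, then $W_i(R)=\varnothing$, and the same lemma shows that they have no real points.
\end{proof}

\subsection{The two generation theorems}

\begin{thm}
\label{thA}
The integral $d$-dimensional subvarieties of $X$ that are smooth at their real points generate $\CH_d(X)$.
\end{thm}

\begin{proof}
Let $Z\subset X$ be an integral closed subvariety of dimension $d$. A projective resolution of singularities of $Z$ \cite{Resolution} gives an admissible morphism $g:W\to X$ with $g_*[W]=[Z]$. Apply Proposition \ref{induction}.
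\end{proof}

\begin{thm}
\label{thB}
If $R=\R$, the integral $d$-dimensional subvarieties of $X$ without real points generate the kernel of $\cl_{\R}:\CH_d(X)\to H_d(X(\R),\Z/2)$.
\end{thm}

\begin{proof}
Their classes clearly lie in the kernel. By \cite[Main Theorem 4.3]{IS}, the kernel is generated by the classes of the integral subvarieties $Z$ in which $Z(\R)$ is not Zariski dense. A resolution $W$ of such a $Z$ has no real points, since otherwise $W(\R)$ would be Zariski dense in $W$. The second assertion of Proposition \ref{induction} concludes.
\end{proof}

\section{Applications to approximation}
\label{approx}

The real locus of $W'$ need not resemble that of $W$. Taking a second residual brings us back close to $W(\R)$, without losing what has been gained on $\delta$.

\subsection{The second residual}

\begin{prop}
\label{twice}
Let $g:W\to X$ be admissible. There is an admissible morphism $g_2:W_2\to X$ which embeds real points and satisfies $\delta(g_2)\leq\delta(g)-1$.

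If $R=\R$ and $\cV\subset\ci(W(\R),X(\R))$ is a neighbourhood of $g(\R)$, one can also find a diffeomorphism $\psi:W(\R)\to W_2(\R)$ such that $g_2(\R)\circ\psi\in\cV$.
\end{prop}

\begin{proof}
Let $l$, $s$ and $g':W'\to X$ be as in Proposition \ref{key}. Take $k\gg0$, and set $m:=l+2k$ and
$$t_0:=q^ks\in H^0(V,\cI_{W'}\otimes F(m)).$$
Near $V(R)$, the sections $t_0$ and $s$ have the same zero scheme. Let $t$ be a general element of $H^0(V,\cI_{W'}\otimes F(m))$ close to $t_0$. Then $\{t=0\}$ is smooth of dimension $d$ at its real points. This follows from $(*)$, applied to the closed set of pairs $(v,t)$ such that $t(v)=0$ and the tangent space to $\{t=0\}$ at $v$ has dimension $>d$.

Let $W_2$ be the residual of $W'$ with respect to $t$, and set $g_2:=\pi|_{W_2}$. Both $W'$ and $W_2$ have pure dimension $d$, so they are unions of distinct irreducible components of $\{t=0\}$. By smoothness, they share no real point. Lemma \ref{Bertini} (iii) now shows that $g_2$ is admissible, that it embeds real points, and that $\Sigma(g_2)\subset W'(C)$. Hence $\Sigma(g_2)\subset\Sigma(g')$ and $\delta(g_2)\leq\delta(g)-1$.

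Suppose that $R=\R$. On the compact manifold $V(\R)$, the section $t_0$ is transverse to the zero section, with zero set $N:=\Gamma(\R)\sqcup W'(\R)$. Fix a small tubular neighbourhood $\rho:T\to N$. By compactness and the implicit function theorem, if $t$ is close enough to $t_0$, it has no real zero outside $T$, and exactly one zero $\theta_t(x)$ in each fibre $\rho^{-1}(x)$. Moreover, $\theta_t:N\to V(\R)$ is an embedding which tends to the inclusion in the $\ci$ topology as $t$ tends to $t_0$.

Since $t$ vanishes on $W'$, the map $\theta_t$ is the identity on $W'(\R)$. As $W_2(\R)$ is the complement of $W'(\R)$ in the real zero set of $t$, we get $W_2(\R)=\theta_t(\Gamma(\R))$. It remains to take $\psi:=\theta_t|_{\Gamma(\R)}$, with $t$ close enough to $t_0$.
\end{proof}

\subsection{The approximation theorem}

\begin{thm}
\label{thC}
Assume that $R=\R$, and let $j:M\hookrightarrow X(\R)$ be a compact $\ci$ submanifold of dimension $d$. The following are equivalent.
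\begin{enumerate}[(i)]
\item The class $[j]\in MO_d(X(\R))$ is algebraic.
\item Every open neighbourhood $\cU\subset\ci(M,X(\R))$ of $j$ contains a diffeomorphism onto the real locus of a closed subvariety $Y\subset X$ of pure dimension $d$ which is smooth along $Y(\R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). The relative Nash--Tognoli theorem (\cite[Proposition 4.1]{BT}, \cite[Proposition 0.2]{AK}), combined with resolution of singularities, provides a smooth projective variety $W$ of dimension $d$, a morphism $g:W\to X$ and a diffeomorphism $\chi:M\to W(\R)$ with $g(\R)\circ\chi\in\cU$.

Apply Proposition \ref{twice} with $\cV:=\{f\mid f\circ\chi\in\cU\}$, and replace $(g,\chi)$ with $(g_2,\psi\circ\chi)$. After doing so $d+1$ times, $g$ is neat and we still have $g(\R)\circ\chi\in\cU$. By Lemma \ref{neat}, the subvariety $Y:=g(W)$ and the map $g(\R)\circ\chi$ are as in (ii). Here $Y$ has pure dimension $d$ because $g$ is generically injective, by Lemma \ref{Bertini} (ii).

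Conversely, apply (ii) to a neighbourhood whose elements are all homotopic to~$j$. Then $j$ is cobordant to the inclusion of $Y(\R)$. A resolution $W\to Y$ which is an isomorphism above the smooth locus satisfies $W(\R)=Y(\R)$, and (i) follows.
\end{proof}

\section{Complements}
\label{complements}

We prove the last assertion of Theorem \ref{C}, and we then compare the classes of $W$ and $Y$. Together with \S\ref{approx}, this also recovers all of the technical statement \cite[Proposition 2.1]{Benoist}. Nothing here is needed in \S\S\ref{residual}--\ref{approx}.

\subsection{Smoothness in dimension at most three}

For a morphism $f:T\to X$, let $A(f)\subset T(C)$ be the union of the supports of the length $2$ subschemes of $T_C$ that lie in a fibre of $f$. If $T$ is projective and $A(f)=\varnothing$, then $f$ is a closed immersion.

\begin{lem}
\label{three}
In Lemma \ref{Bertini}, assume that $W$ and $Z$ are smooth of dimension $d\leq 3$. For $l\gg0$ and $s$ general, $Z'$ is smooth and $A(\pi|_{Z'})\subset A(\pi|_Z)\cap Z'(C)$.
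\end{lem}

\begin{proof}
We may work over $C$, with $\cI_Z\otimes F(l-1)$ globally generated. Let $\tau:\widetilde V\to V$ be the blow-up of $Z$, with exceptional divisor $\Delta$. The section $s$ is then a general member of a space of sections generating $\tau^*F(l)(-\Delta)$. Its zero scheme $\widetilde Z\subset\widetilde V$ is smooth of dimension $d$ and has no component in $\Delta$, so $\tau(\widetilde Z)=Z'$.

The derivatives $ds:N_{Z/V}\to F(l)|_Z$ generate the bundle $\mathcal{H}om(N_{Z/V},F(l)|_Z)$. Square matrices of corank $\geq2$ have codimension $4>d$, so a general $ds$ has corank $\leq 1$ everywhere. The fibre of $\widetilde Z\to V$ over $z\in Z$ is the linear space $\P(\ker ds_z)$, which is thus empty or a reduced point. Hence $\widetilde Z\to V$ is a closed immersion, and $Z'\simeq\widetilde Z$ is smooth.

Now consider the length $2$ subschemes $\xi$ of the fibres of $\pi$. By Lemma \ref{Bertini} (ii), $s$ vanishes on none of those that avoid $Z$. Those that meet $Z$ without being contained in it depend on at most $2d<n$ parameters. For each of them, $\cI_Z\cdot\cO_\xi$ has length $1$, so vanishing on $\xi$ imposes $n$ independent conditions on $s$. A general $s$ vanishes on none of these either. Every $\xi\subset Z'$ is therefore contained in $Z$.
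\end{proof}

\begin{prop}
\label{small}
If $d\leq3$ and $W$ is smooth, one can arrange that $d+1$ successive applications of Proposition \ref{twice} produce a closed immersion of a smooth variety. In particular, $Y$ can be taken smooth in Theorem \ref{thC} (ii) when $d\leq 3$.
\end{prop}

\begin{proof}
In the proof of Proposition \ref{key}, enlarge $P$ so that it meets each component of the Zariski closure of $A(g)$. By Lemma \ref{three}, applied to $\Gamma$ and then to $W'$, the varieties $W'$ and $W_2$ are smooth, and
$$A(g_2)\subset A(g')\subset A(g)\cap D(s)(C).$$
The dimension of the closure of $A(g)$ thus drops at each round, and $A(g)$ is empty after $d+1$ rounds.
\end{proof}

\subsection{The class of the approximating subvariety}

\begin{prop}
\label{class}
Let $Y$ be the image of the morphism obtained from an admissible $g:W\to X$ by $d+1$ applications of Proposition \ref{twice}. One can arrange that $[Y]-g_*[W]$ is a $\Z$-linear combination of classes of smooth subvarieties of $X$ without real points.
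\end{prop}

\begin{proof}
The last morphism is birational onto $Y$ by Lemma \ref{Bertini} (ii), so it suffices to treat $(g_2)_*[W_2]-g_*[W]$ for a single round. Take $\cO_V(1)=\cO_X(1)\boxtimes\cO_W(1)$ with both factors very ample, and set $h:=c_1(\cO_X(1))$. Expanding $c_n(F(l))$ gives
$$\pi_*\big(c_n(F(l))\cap[V]\big)=\deg(W)\,\gamma_l,\quad\text{where}\quad\gamma_l:=\sum_{i=d}^n\binom{i}{d}\,l^i\,c_{n-i}(T_X)\,h^{i-d}.$$
Since $\cI_{W'}\otimes F(m)$ is globally generated and $W'$ is generically smooth of codimension $n$ in $V^\circ$, a general $t$ generates $\cI_{W'}$ at the generic points of $W'$. So \eqref{chern} applies to $t$ as well as to $s$, and
$$(g_2)_*[W_2]-g_*[W]=\deg(W)(\gamma_m-\gamma_l).$$

If $d\geq1$, choose $\cO_W(1)$ to be a square, so that $\deg(W)$ is even. Lemma \ref{Bertini} does not involve $g$, and we may apply it with $Z=\varnothing$ and with $W$ replaced by the quadric $\{x_0^2+\dots+x_{d+1}^2=0\}\subset\P^{d+1}$. It shows that $2\gamma_e$ is the class of a smooth subvariety of $X$ without real points for all $e\gg0$, which concludes.

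If $d=0$, then $\gamma_m-\gamma_l$ is divisible by $2h$, as $m-l$ is even. It is therefore represented by a zero-cycle on a quadric section of $X$ without real points.
\end{proof}

\end{document}
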